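# Global well-posedness and scattering near vacuum for Hasselmann's equation of ocean waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spatially inhomogeneous kinetic equation for deep-water gravity waves, in the physical dimension and with the exact interaction kernel. Small, localized, nonnegative data produce unique global solutions. These conserve action, momentum and energy, their energy density decays like $t^{-2}$, and they scatter to free transport. Data of any size give local solutions, and global ones if they are sufficiently dispersed. We assume no frequency cutoff, symmetry, or regularity in the wave number. Any positive amount of Hölder regularity in space suffices.

## 1. Introduction

For $k\in\mathbb R^2\setminus\{0\}$ let $\omega(k)=|k|^{1/2}$ and $v(k)=\nabla\omega(k)=k/(2|k|^{3/2})$. Hasselmann's equation [9] for the wave action density $f(t,x,k)\ge0$, with $x\in\mathbb R^2$, is
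$$\partial_tf+v(k)\cdot\nabla_xf=Q[f],\tag{1}$$
$$Q[f](k_0)=\int W\,\delta(\Sigma)\,\delta(\Omega)\,\big[f_2f_3(f_0+f_1)-f_0f_1(f_2+f_3)\big]\,dk_1dk_2dk_3 .$$
A subscript $j$ denotes evaluation at $k_j$, and
$$\Sigma=k_0+k_1-k_2-k_3,\qquad \Omega=\omega_0+\omega_1-\omega_2-\omega_3 .$$
Equation (1) is the conservative part of the models used in wave forecasting. It describes swell spreading from a storm.

The kernel $W$ is written out in the Appendix. Put $m=\min_j|k_j|$ and $M=\max_j|k_j|$. We use only the following properties on the resonant set, which are verified there.

**(H)** $W$ is invariant under $k_0\leftrightarrow k_1$, under $k_2\leftrightarrow k_3$, and under $(k_0,k_1)\leftrightarrow(k_2,k_3)$. Moreover $0\le W\le C_Wm^4M^2$.

### Previous results

The existing theory for Hasselmann's equation is spatially homogeneous and local in time.

- Pan and Wu [11] proved local existence when $\langle k\rangle^{32}f\in L^2$ and $\langle k\rangle^{20}f\in L^\infty$ initially. They also proved the kernel bound, anticipated in [8], and identified a dissipative part of $Q$.
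- Deng, Ionescu and Pusateri [6] proved local well-posedness in weighted Sobolev spaces with four derivatives in $k$.

Global solutions near vacuum are known for the inhomogeneous four-wave equation with $\omega=|k|^2$ and constant kernel in dimension three. They were obtained by Ampatzoglou [1] with exponential weights, by Ampatzoglou, Miller, Pavlović and Tasković [3] with polynomial weights, and by Ampatzoglou and Léger [2], who also proved scattering.

Those proofs treat the collision operator as a bounded perturbation. For (1) this is obstructed by the growth of the collision frequency, which is of order $|k|^2$. In related models, kernel growth causes ill-posedness in weighted $L^\infty$ spaces [16].

To my knowledge, there is no earlier well-posedness theorem for the inhomogeneous equation (1), and no earlier global well-posedness theorem for the exact Hasselmann kernel.

### New results

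Both theorems hold for every kernel satisfying (H). Solutions are defined just after Theorem 1.

**Theorem 1.** There is $\varepsilon_0>0$ with the following property. Let $\varphi\ge0$ be measurable and $C^1$ in $x$, with
$$\varphi+|\nabla_x\varphi|\le\varepsilon\langle x\rangle^{-3}\langle k\rangle^{-24},\qquad\varepsilon\le\varepsilon_0 .$$
Then (1) has a unique solution on $[0,\infty)$ with $f(0)=\varphi$. It conserves $\iint(1,k,\omega)f\,dx\,dk$, and almost everywhere
$$0\le f\lesssim\varepsilon\langle x-tv(k)\rangle^{-8/3}\langle k\rangle^{-11},\qquad\int\omega f\,dk\lesssim\varepsilon\langle t\rangle^{-2}.$$
There is a function $F_\infty\ge0$ such that, for $t\ge1$,
$$|f(t,x,k)-F_\infty(x-tv(k),k)|\lesssim\varepsilon^3\,t^{-1}\langle x-tv(k)\rangle^{-8/3}.$$

For the general result, fix parameters
$$\tfrac43\le p\le\tfrac83,\qquad4<r<\infty,\qquad1<\gamma<\min\{p,\,2-\tfrac4r\},$$
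$$N\ge13,\qquad0<\sigma\le1,\qquad b>2,\qquad\sigma\big(1-\tfrac2b\big)>\tfrac2r .$$
Every $\sigma\in(0,1]$ is allowed if $r$ is large. Implicit constants may depend on these parameters, on $C_W$, and on the weight index $n$ below.

With $\tau_e\varphi(y,k)=\varphi(y+e,k)$, define
$$\|\varphi\|_{Y_n}=\|\langle y\rangle^p\langle k\rangle^n\varphi\|_{L^r_{y,k}},\qquad\|\varphi\|_X=\|\varphi\|_{Y_{N+b}}+\sup_{0<|e|\le1}\frac{\|\tau_e\varphi-\varphi\|_{Y_N}}{|e|^\sigma}.$$
The *profile* of $f$ is $F(t,y,k)=f(t,y+tv(k),k)$. At a given point $(t,x)$ put
$$z(k)=\langle x-tv(k)\rangle,\qquad|f|_n=\|z^p\langle k\rangle^nf\|_{L^r_k}.$$
At a given time put
$$\|f\|_n=\big\||f|_n\big\|_{L^r_x}=\|F\|_{Y_n},\qquad[f]_n=\big\||f|_n\big\|_{L^\infty_x},\qquad a(t)=\langle t\rangle^{-\gamma}.$$

A *solution* on $I=[t_0,T)$ is a function $f\ge0$ such that $F\in C(I;Y_{13})$, $[f]_{15}$ is locally bounded on $I$, and
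$$F(t)=F(t_0)+\int_{t_0}^tQ[f](s,y+sv(k),k)\,ds .\tag{2}$$
By Proposition 8 below, the integral converges in $Y_{13}$.

**Theorem 2.** There is $c>0$ with the following property. Let $0\le\varphi\in X$, $A=\|\varphi\|_X$ and $0\le t_0<T\le\infty$. Assume
$$A^2\int_{t_0}^Ta(t)\,dt\le c .\tag{3}$$
Then (1) has a unique solution on $[t_0,T)$ with $F(t_0)=\varphi$. Moreover:

1. $\|F(t)\|_X\le2A$. Two such solutions satisfy $\sup_t\|F(t)-G(t)\|_{Y_N}\lesssim\|F(t_0)-G(t_0)\|_{Y_N}$.
2. If $T=\infty$, there is $0\le F_\infty\in X$ with $\|F(t)-F_\infty\|_{Y_N}\lesssim A^3\langle t\rangle^{1-\gamma}$.
3. If $p\ge2$, action, momentum and energy are finite and conserved.

Condition (3) covers small data globally and arbitrary data locally. It also gives a global solution from $f(t_0,x,k)=\varphi(x-t_0v(k),k)$ for $\varphi$ of any size, once $t_0$ is large.

We do not treat general large data globally. The weights in $k$ are not optimized, and they exclude Kolmogorov–Zakharov tails.

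### Method and credit

The starting point is the key idea of [3], which builds on Toscani [12]. One uses polynomial weights that are constant along free transport. The resonance relations pass the spatial weight from the output wave to the input waves, and dispersion makes the cubic term integrable in time.

In [3] the transfer of weight comes from the orthogonality $(k_0-k_2)\perp(k_0-k_3)$, which fails for water waves. Its replacement is inequality (5).

When a short wave scatters off long waves, (5) gains a power of the ratio of their wave numbers. We combine this gain with the dissipative structure of [11] in an $L^r$ energy estimate, and it cancels the growth $|k|^2$. The choice $r>4$ lets the same norm supply integrable time decay.

The weighted symmetrization is of the type used in [4]. Energy estimates with weights $\langle x-tv\rangle$ appear in [10]. Trading frequency weights for regularity appears in [5, 6].

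## 2. Resonance geometry

Let $\mathcal R$ be the set of quadruples of nonzero vectors, not all equal, with $\Sigma=0$ and $\Omega=0$. For fixed $k_0$, any two of $k_1,k_2,k_3$ are coordinates on $\{\Sigma=0\}$, and all choices give the same Lebesgue measure. Since $v$ is injective, $\nabla\Omega\ne0$ on $\mathcal R$ in these coordinates.

As usual, $\delta(\Sigma)\delta(\Omega)\,dk_1dk_2dk_3$ means the measure $d\nu=d\nu_{k_0}=d\mathcal H^3/|\nabla\Omega|$ on this hypersurface. The measure $d\mu=dk_0\,d\nu_{k_0}$ on $\mathcal R$ is invariant under the symmetries in (H). These symmetries act transitively on the four indices. They include the involution
$$\iota(k_0,k_1,k_2,k_3)=(k_3,k_2,k_1,k_0).$$

From $\Omega=0$ we obtain
$$\max(|k_0|,|k_1|)\ge M/4,\qquad\max(|k_2|,|k_3|)\ge M/4 .\tag{4}$$
Write $\ell=\max(|k_1|,|k_2|)$ and $H=\min(|k_0|,|k_3|)$.

**Lemma 3 (transfer of weights).** On $\mathcal R$, for all $t\ge0$ and all $x$,
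$$|z_0-z_3|\le2(\ell/H)^{3/2}(z_1+z_2),\tag{5}$$
$$z_0^p\,W\lesssim M^6(z_1^p+z_2^p+z_3^p).\tag{6}$$

*Proof.* For $k,k'\neq0$ let $\alpha=|k|^{1/2}$, $\beta=|k'|^{1/2}$ and $e=\big|k/|k|-k'/|k'|\big|$. Then
$$|k-k'|^2=(\alpha^2-\beta^2)^2+\alpha^2\beta^2e^2,\qquad4|v(k)-v(k')|^2=\frac{(\alpha^2-\beta^2)^2}{\alpha^2\beta^2(\alpha+\beta)^2}+\frac{\alpha^2\beta^2e^2}{\alpha^3\beta^3}.$$
Comparing term by term gives
$$\frac{|k-k'|}{4\max(|k|,|k'|)^{3/2}}\le|v(k)-v(k')|\le\frac{|k-k'|}{2\min(|k|,|k'|)^{3/2}}.\tag{7}$$
Since $|k_0-k_3|=|k_1-k_2|$,
$$|z_0-z_3|\le t|v_0-v_3|\le2(\ell/H)^{3/2}\,t|v_1-v_2|\le2(\ell/H)^{3/2}(z_1+z_2).$$
In particular $z_0\lesssim(M/m)^{3/2}(z_1+z_2+z_3)$. Now (6) follows from (H) and $3p/2\le4$. ∎

Define the *nonlocal region* $\mathcal N=\{H\ge4\ell\}\subset\mathcal R$. It is invariant under $\iota$. Let $\mathcal N'$ be its image under $k_2\leftrightarrow k_3$, so that $\mathcal N\cap\mathcal N'=\emptyset$. Since $|k_0-k_3|\le2\ell$,
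$$M\le\tfrac32H\ \text{ and }\ W\lesssim\ell^4H^2\quad\text{on }\mathcal N,\qquad\qquad M\le6\ell\quad\text{off }\mathcal N.\tag{8}$$
By (4) and (8), off $\mathcal N\cup\mathcal N'$ every pair among $|k_1|,|k_2|,|k_3|$ has a member that is at least $M/6$. Hence
$$\text{off }\mathcal N\cup\mathcal N',\ \text{at least two of }|k_1|,|k_2|,|k_3|\text{ are }\ge M/6 .\tag{9}$$

We next slice $\nu$ into curves. Let $\{i,j,l\}=\{1,2,3\}$. The set $\{k_j=k_l\}$ lies in a two-dimensional affine subspace, so it is $\nu$-null. For fixed $k_0$ and $k_i$, let $\Gamma$ be the set of $k_j$ for which the quadruple lies in $\mathcal R$ and $k_j\ne k_l$. On this slice $|\nabla_{k_j}\Omega|=|v_j-v_l|\ne0$. Thus $\Gamma$ is a smooth curve, and the coarea formula gives
$$\int\Phi\,d\nu=\int_{\mathbb R^2}dk_i\int_\Gamma\Phi\,\frac{d\mathcal H^1(k_j)}{|v_j-v_l|}.\tag{10}$$

**Lemma 4.** Uniformly in $k_0$ and $k_i$, the length of $\Gamma$ inside any disc of radius $s$ is $O(s)$. Consequently, for $0<\theta<1$ and any $\kappa_*\in\mathbb R^2$,
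$$\int_{\Gamma\cap\{|\kappa|\le R\}}|\kappa-\kappa_*|^{-\theta}d\mathcal H^1\lesssim_\theta R^{1-\theta},\qquad\int_\Gamma|\kappa|^{1/2}\langle\kappa\rangle^{-2}d\mathcal H^1\lesssim1 .\tag{11}$$

*Proof.* We use a standard fact [13, Ch. 3]: the fibres of a semialgebraic set under a coordinate projection have a uniformly bounded number of connected components.

The set $\{(k_0,k_i,k_j):\Omega=0\}$ is semialgebraic. So the number of isolated zeros of $\Omega$ on a horizontal or vertical line in the $k_j$-plane is bounded by an absolute constant. By Sard's theorem, almost every such line meets $\Gamma$ only transversally, hence only at isolated zeros.

The unit tangent of $\Gamma$ has components whose absolute values sum to at least $1$. The area formula for the two coordinate projections therefore gives the length bound. Dyadic decomposition gives (11). ∎

## 3. Resonant integrals and dispersion

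In this section and the next, $(t,x)$ is fixed and functions depend only on $k$. All bounds are uniform in $(t,x)$.

**Lemma 5.** Let $2<q\le4$ and let $i\ne j$ belong to $\{1,2,3\}$. Then
$$\sup_{k_0}\int\langle M\rangle^{-3}|g_ih_j|\,d\nu\lesssim_q\|g\|_{L^q}\|h\|_{L^q}.\tag{12}$$
If $l$ is the remaining index, then
$$\Big\|\int\langle M\rangle^{-3}|u_lg_ih_j|\,d\nu\Big\|_{L^r_{k_0}}\lesssim_q\|u\|_{L^r}\|g\|_{L^q}\|h\|_{L^q}.\tag{13}$$

*Proof.* Put
$$d_1=|k_2-k_3|,\qquad d_2=|k_1-k_3|=|k_2-k_0|,\qquad d_3=|k_1-k_2|=|k_3-k_0|.$$
On $\{M\le R\}$, the density in (10) is at most $4R^{3/2}/d_i$, by (7). Choose $\theta\in[\frac12,1)$ with $1-\theta<2-4/q$. We claim that
$$\int_{\Gamma\cap\{M\le R\}}d_i^{\theta-1}d_j^{-\theta}\,d\mathcal H^1\lesssim R^{1-\theta}|k_i-k_0|^{\theta-1}.\tag{14}$$

On $\Gamma$, the quantity $d_j$ is the distance from $k_j$ to a fixed point. If $i\in\{2,3\}$, then $d_i=|k_i-k_0|$, and (14) follows from (11).

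If $i=1$, then $|k_1-k_0|\le d_2+d_3\le3\max(d_1,d_j)$. Since $\theta\ge\frac12$,
$$d_1^{\theta-1}d_j^{-\theta}\le\max(d_1,d_j)^{\theta-1}\min(d_1,d_j)^{-\theta}\lesssim|k_1-k_0|^{\theta-1}\big(d_1^{-\theta}+d_j^{-\theta}\big).$$
Here $d_1=2|k_j-(k_0+k_1)/2|$, so (11) again gives (14).

By (10), (14) and Hölder's inequality,
$$\int_{M\le R}g_i^2\Big(\frac{d_i}{d_j}\Big)^\theta d\nu\lesssim R^{5/2-\theta}\int_{|k|\le R}g(k)^2|k-k_0|^{\theta-1}dk\lesssim R^{7/2-4/q}\|g\|_{L^q}^2 .$$
The same bound holds with $i$ and $j$ exchanged. By Cauchy–Schwarz,
$$\int_{M\le R}|g_ih_j|\,d\nu\lesssim R^{7/2-4/q}\|g\|_{L^q}\|h\|_{L^q}.$$
Since $7/2-4/q<3$, summing over dyadic $R\ge1$ proves (12).

For (13), put $K=\langle M\rangle^{-3}|g_ih_j|$ and test against $\chi\in L^{r'}$. Hölder's inequality gives
$$\int K|\chi_0u_l|\,d\mu\le\Big(\int K|\chi_0|^{r'}d\mu\Big)^{1/r'}\Big(\int K|u_l|^rd\mu\Big)^{1/r}.\tag{15}$$
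Apply (12) to the first factor. For the second, use a symmetry of $\mu$ that sends the index $l$ to $0$, and then apply (12). ∎

Define $\rho$ by $1/\rho=1/r+\gamma/4$. Our assumptions give $2<\rho<4$.

**Lemma 6 (dispersion).** If $s\ge1$, $ps>2$ and $\beta s\ge3$, then
$$\|z^{-p}\langle k\rangle^{-\beta}\|_{L^s}\lesssim\langle t\rangle^{-2/s}.\tag{16}$$
In particular,
$$\|g\|_{L^\rho}\lesssim a^{1/2}|g|_2,\qquad\|g\|_{L^{r'}}\lesssim a\,|g|_5 .\tag{17}$$

*Proof.* For $t\le1$, use $z\ge1$. For $t\ge1$, change variables from $k$ to $v$. Since $|\det\nabla v|=|k|^{-3}/8$,
$$\int z^{-ps}\langle k\rangle^{-\beta s}dk\le8\int\langle x-tv\rangle^{-ps}dv\lesssim t^{-2}.$$

The first bound in (17) follows from Hölder's inequality and (16) with $s=4/\gamma$ and $\beta=2$. For the second, write
$$g=(z^p\langle k\rangle^5g)\cdot(z^{-p}\langle k\rangle^{-3})\cdot\langle k\rangle^{-2}.$$
Use the exponents $r$, $2/\gamma$ and $s_*$, where $1/s_*=1-2/r-\gamma/2\in(0,1)$. Estimate (16) applies because $\gamma<p$. ∎

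On $\mathcal N$, a single factor supplies the full decay $a(t)$. The other factor is then free to absorb a spatial weight.

**Lemma 7.** We have
$$\sup_{k_0}\int_{\mathcal N}\langle\ell\rangle^6(z_1+z_2)^p|g_1h_2|\,d\nu\lesssim a\,|g|_{13}|h|_{13}.\tag{18}$$

*Proof.* On $\mathcal N$, for $j=1,2$, we have $|v_3|\le|v_j|/2$. Hence $|v_j-v_3|^{-1}\le4|k_j|^{1/2}$. For $\{i,j\}=\{1,2\}$, (10) and (11) give
$$\int_{\mathcal N}|\psi_i|\,\langle k_j\rangle^{-2}d\nu\lesssim\|\psi\|_{L^1}.$$
Write $g_1h_2=(\langle k_1\rangle^2g_1\langle k_2\rangle^{-2})(\langle k_2\rangle^2h_2\langle k_1\rangle^{-2})$. Hölder's inequality yields
$$\int_{\mathcal N}|g_1h_2|\,d\nu\lesssim\|\langle k\rangle^2g\|_{L^r}\|\langle k\rangle^2h\|_{L^{r'}},$$
and the same bound with $r$ and $r'$ exchanged. So the left side of (18) is bounded by a constant times
$$|g|_8\,\|\langle k\rangle^8h\|_{L^{r'}}+\|\langle k\rangle^8g\|_{L^{r'}}\,|h|_8 .$$
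Now apply (17). ∎

## 4. Estimates for the collision operator

By the symmetry $k_2\leftrightarrow k_3$,
$$Q[f]=L(f,f)f+B(f,f,f),$$
where
$$L(g,h)u=\int_{\mathcal N}W\,(g_1h_2+h_1g_2)(u_3-u_0)\,d\nu,$$
$$B(f,g,h)=\int W\big[\mathbf 1_{(\mathcal N\cup\mathcal N')^c}\,f_1g_2h_3+f_0g_2h_3-2\cdot\mathbf 1_{\mathcal N^c}\,f_0g_1h_2\big]d\nu .$$
With $w=z^p\langle k\rangle^n$, define the pairing
$$(\psi,u)_n=\int w^r|u|^{r-2}u\,\psi\,dk .$$
It satisfies $|(\psi,u)_n|\le|\psi|_n|u|_n^{r-1}$.

**Proposition 8.** For $n\ge13$,
$$|B(f,g,h)|_n\lesssim a\,\big(|f|_n|g|_{13}|h|_{13}+|f|_{13}|g|_n|h|_{13}+|f|_{13}|g|_{13}|h|_n\big),\tag{19}$$
$$|L(g,h)u|_n\lesssim a\,|g|_{13}|h|_{13}|u|_{n+2}.\tag{20}$$
Both bounds remain true if every term in the integrands is replaced by its absolute value. If $g\ge0$ and $|u|_{n+2}<\infty$, then
$$(L(g,g)u,u)_n\le C\,a\,|g|_{13}^2\,|u|_n^r .\tag{21}$$

*Proof of (19).* By (4) and (8),
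$$W\lesssim\langle M\rangle^{-3}\langle k_2\rangle^9\langle k_3\rangle^9,\qquad W\mathbf 1_{\mathcal N^c}\lesssim\langle M\rangle^{-3}\langle k_1\rangle^9\langle k_2\rangle^9 .$$
By (12) and (17), the two terms containing $f_0$ are bounded pointwise by $Ca\,|g|_{11}|h|_{11}|f_0|$.

For the remaining term, (6) and (9) give, off $\mathcal N\cup\mathcal N'$,
$$w_0W\lesssim\langle M\rangle^{-3}(z_1^p+z_2^p+z_3^p)\sum_{\substack{i,j\in\{1,2,3\}\\ i\ne j}}\langle k_i\rangle^{n-2}\langle k_j\rangle^{11}.$$
Apply (13) with $q=\rho$ to each resulting term, placing the factor that carries $z^p$ in $L^r$. By (17), each of the other two factors gives $a^{1/2}$ at the cost of two powers of $\langle k\rangle$. This proves (19).

*Proof of (20).* On $\mathcal N$ we have $\langle k_0\rangle\simeq\langle k_3\rangle$, and (5) gives $z_0\lesssim z_3(z_1+z_2)$. Put $U=z^p\langle k\rangle^{n+2}|u|$. By (8),
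$$w_0W(|u_0|+|u_3|)\lesssim\ell^4(z_1+z_2)^p(U_0+U_3).$$
The term with $U_0$ is controlled by (18). For the term with $U_3$, use (15) with
$$K=\mathbf 1_{\mathcal N}\,\ell^4(z_1+z_2)^p(|g_1h_2|+|h_1g_2|).$$
This kernel is invariant under $\iota$, so (18) controls both factors in (15).

*Proof of (21).* The integrals converge absolutely by (20). Symmetrizing with $\iota$ gives
$$(L(g,g)u,u)_n=\int_{\mathcal N}Wg_1g_2\,S\,d\mu,$$
$$S=w_0^r|u_0|^{r-2}u_0(u_3-u_0)+w_3^r|u_3|^{r-2}u_3(u_0-u_3).$$
Put $V=w|u|$ and $\Psi=w_0/w_3+w_3/w_0-2$. We first show that
$$S\le C\,\Psi\,(V_0^r+V_3^r).\tag{22}$$

Suppose $w_0/w_3\notin[\frac12,2]$. Then $\Psi\gtrsim w_0/w_3+w_3/w_0$. Dropping the negative terms in $S$ gives
$$S\le\frac{w_0}{w_3}V_0^{r-1}V_3+\frac{w_3}{w_0}V_3^{r-1}V_0,$$
and (22) follows.

Suppose instead that $w_0/w_3\in[\frac12,2]$. Put $\xi=|u|^{r/2}$ and $\lambda=w^{r/2}$. Convexity of $s\mapsto s^{r/2}$ gives
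$$|u_0|^{r-2}u_0(u_3-u_0)\le|u_0|^{r-1}(|u_3|-|u_0|)\le\tfrac2r\,\xi_0(\xi_3-\xi_0).$$
Therefore
$$\tfrac r2S\le-(\lambda_0\xi_0-\lambda_3\xi_3)^2+(\lambda_0-\lambda_3)^2\xi_0\xi_3\le\frac{(\lambda_0-\lambda_3)^2}{\lambda_0\lambda_3}\,(V_0V_3)^{r/2}.$$
In this range the last fraction is $O(\Psi)$. This proves (22).

Next we bound $\Psi$. Let $\eta=|z_0-z_3|$. Since $z\ge1$ and $|k_0-k_3|\le2\ell$,
$$|\log(w_0/w_3)|\le2n\,\ell/H+p\log(1+\eta).$$
Thus, on $\mathcal N$, we have $\Psi\lesssim(\ell/H)^2+\eta^2$ if $\eta\le1$, and $\Psi\lesssim\eta^p$ if $\eta>1$. In both cases, (5) and $p\ge\frac43$ give
$$\Psi\lesssim(\ell/H)^2+\eta^{4/3}+\eta^p\lesssim(\ell/H)^2(z_1+z_2)^p .$$
By (8), the factor $H^{-2}$ cancels the growth of the kernel:
$$W\Psi\lesssim\ell^6(z_1+z_2)^p .$$
Using $g\ge0$, (22) and the involution $\iota$, we obtain
$$(L(g,g)u,u)_n\le C\int_{\mathcal N}\ell^6(z_1+z_2)^pg_1g_2\,V_0^r\,d\mu .$$
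Lemma 7 completes the proof. ∎

We record two consequences. Let $f,g\ge0$ have $|f|_{n+2}$ and $|g|_{n+2}$ finite, and put $u=f-g$. Since $L$ is symmetric and bilinear in its coefficients,
$$L(f,f)f-L(g,g)g=L(f,f)u+L(u,f+g)g .$$
Proposition 8 therefore gives
$$(Q[f],f)_n\le Ca\,|f|_{13}^2\,|f|_n^r,\tag{23}$$
$$(Q[f]-Q[g],u)_n\le Ca\,\big(|f|_{n+2}+|g|_{n+2}\big)^2|u|_n^r .\tag{24}$$

## 5. Proof of Theorem 2

**Step 1: an embedding.** We show that, uniformly in $t$,
$$[f]_{N+2}\lesssim\|F\|_X .\tag{25}$$
Normalize $\|F\|_X=1$ and put $G=\langle y\rangle^p\langle k\rangle^NF$. Then $\|\langle k\rangle^bG\|_{L^r}\le1$, and $\|\tau_eG-G\|_{L^r}\lesssim|e|^\sigma$ for $|e|\le1$.

Let $P_j$, $j\ge0$, be inhomogeneous Littlewood–Paley projections in $y$. We have $\|P_jG\|_{L^r}\lesssim2^{-j\sigma}$ and $\|\langle k\rangle^bP_jG\|_{L^r}\lesssim1$. The inequalities of Bernstein and Hölder give
$$\|\langle k\rangle^2P_jG\|_{L^r_kL^\infty_y}\lesssim2^{2j/r}\,2^{-j\sigma(1-2/b)}.$$
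This is summable in $j$. The norm $L^r_kL^\infty_y$ is invariant under $y\mapsto y+tv(k)$ and dominates $L^\infty_yL^r_k$. This proves (25).

**Step 2: stability and uniqueness.** Suppose the profile of $u$ is the time integral of a locally integrable $Y_n$-valued function, plus a constant in $Y_n$. Then, for almost every $t$,
$$\frac d{dt}\|u\|_n^r=r\int\big((\partial_t+v\cdot\nabla_x)u,\,u\big)_n\,dx .\tag{26}$$

Let $f,g$ be solutions with profiles in $C(I;Y_n)$, and with $[f]_{n+2}$ and $[g]_{n+2}$ locally bounded. By (19) and (20),
$$\|Q[f]\|_n\lesssim a\,[f]_{n+2}^2\|f\|_n,\tag{27}$$
so (26) applies to $f-g$. By (24) and Gronwall's inequality,
$$\|(f-g)(t)\|_n\le\|(f-g)(t_0)\|_n\exp\Big(C\int_{t_0}^ta\,\big([f]_{n+2}+[g]_{n+2}\big)^2ds\Big).\tag{28}$$
The case $n=13$ proves uniqueness.

**Step 3: truncated solutions.** Let $Q_R$ have kernel $W\mathbf 1_{M\le R}$. This kernel satisfies (H) with the same constant, so all previous estimates hold uniformly in $R$.

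The operator $Q_R$ involves only $|k|\le R$, where all frequency weights are equivalent. Write $f^+=\max(f,0)$. By (19), (20) and (25),
$$\|Q_R[f^+]-Q_R[g^+]\|_{N+b}\le C_R\big(\|F\|_X+\|G\|_X\big)^2\|f-g\|_N .$$
Taking $g=0$ and $g=\tau_ef$ shows that the profile of $Q_R[f^+]$ has $X$-norm at most $C_R\|F\|_X^3$.

Consider (2) with $Q_R[f^+]$ in place of $Q[f]$, on the set
$$\big\{F\in C([t_0,t_0+\delta];Y_{N+b}):\ \sup_t\|F(t)\|_X\le2A\big\}.$$
By Fatou's lemma, this set is complete in the metric of $C([t_0,t_0+\delta];Y_{N+b})$. For small $\delta=\delta(R,A)$, the right side of (2) is a contraction on it. We obtain a solution $f^R$ whose profile is Lipschitz in time with values in $X$. It can be continued as long as its $X$-norm stays bounded.

For almost every $(y,k)$, the function $t\mapsto F^R(t,y,k)$ is absolutely continuous. Where it is negative, its derivative equals $\int_{M\le R}Wf_1^+f_2^+f_3^+\,d\nu\ge0$. Since $\varphi\ge0$, it follows that $f^R\ge0$. Hence $f^R$ solves (1) with $Q_R$ in place of $Q$.

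**Step 4: uniform bounds.** Apply (23) and (26) with $n=N+b$. The extra finiteness assumption in (23) is not needed here, because $Q_R$ involves only $|k|\le R$.

The equation is invariant under translations in $x$. So we may also apply (28) with $n=N$ to $f^R$ and $\tau_ef^R$, for $|e|\le1$. Together with (25), these two estimates give
$$\|F^R(t)\|_X\le A\exp\Big(C\int_{t_0}^ta\,\|F^R\|_X^2\,ds\Big),$$
with $C$ independent of $R$.

Choose $c=1/(8C)$. As long as $\|F^R\|_X\le2A$, condition (3) improves this bound to $e^{1/2}A$. By continuity, $f^R$ exists on $[t_0,T)$ and satisfies $\|F^R\|_X\le2A$ there.

**Step 5: removing the truncation.** For $R<R'\le\infty$, the operator $Q_{R'}-Q_R$ has a kernel that satisfies (H) and is supported in $\{M>R\}$. Each of its monomials contains both indices $0,1$ or both indices $2,3$. By (4), each monomial has a factor with $|k|>R/4$.

Let $g$ have profile $G$ with $\|G\|_X\le2A$. Then (19), (20) and (25) give
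$$\|(Q_{R'}-Q_R)[g]\|_{13}\lesssim a\,[g]_{15}^2\,\|g\mathbf 1_{|k|>R/4}\|_{15}\lesssim a\,A^3R^{15-N-b}.\tag{29}$$
Note that $N+b>15$. Repeating Step 2 with this forcing term gives
$$\sup_t\|f^R-f^{R'}\|_{13}\lesssim A\,R^{15-N-b}.$$

Hence $F^R$ converges in $Y_{13}$, uniformly in time, to some $F\ge0$. Fatou's lemma gives $\|F(t)\|_X\le2A$. By interpolation, the convergence is uniform in $Y_n$ for every $n<N+b$, and in particular in $Y_{15}$ and $Y_N$. Estimates (19), (20) and (29) let us pass to the limit in (2). Thus $f$ is a solution, and (28) with $n=N$ completes part 1.

**Step 6: scattering and conservation.** By (25) and (27), $\|Q[f]\|_N\lesssim aA^3$. Integration in time and Fatou's lemma prove part 2.

If $p\ge2$, Hölder's inequality gives $Y_{13}\subset L^1(\langle k\rangle\,dy\,dk)$. Let $\psi$ be $1$, $\omega$, or a component of $k$. The absolute bounds in Proposition 8 justify symmetrizing:
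$$\iint\psi\,Q[f]\,dk\,dx=\frac14\iint W\big[f_2f_3(f_0+f_1)-f_0f_1(f_2+f_3)\big](\psi_0+\psi_1-\psi_2-\psi_3)\,d\mu\,dx=0 .$$
This proves part 3. ∎

## 6. Proof of Theorem 1

Take $p=\frac83$, $r=40$, $\gamma=\frac32$, $\sigma=1$, $b=3$ and $N=20$. Then $\|\varphi\|_X\lesssim\varepsilon$. Theorem 2 and (25) give a unique global solution, the conservation laws, and the bound $[f]_{22}\lesssim\varepsilon$.

**The pointwise bound.** Since $f\ge0$,
$$Q[f]\le\int Wf_1f_2f_3\,d\nu+f_0\int Wf_2f_3\,d\nu .$$
The last integral is $O(\varepsilon^2\langle t\rangle^{-3/2})$, by the proof of (19).

For the first integral, write $|g_1h_2u_3|=|g_1h_2|^{1/2}|h_2u_3|^{1/2}|g_1u_3|^{1/2}$. Hölder's inequality with three exponents equal to $3$, followed by (12) with $q=20/9$, gives
$$\sup_{k_0}\int\langle M\rangle^{-3}|g_1h_2u_3|\,d\nu\lesssim\|g\|_{L^{10/3}}\|h\|_{L^{10/3}}\|u\|_{L^{10/3}}.$$
By (4) and (6),
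$$z_0^p\langle k_0\rangle^{11}W\lesssim\langle M\rangle^{-3}\langle k_2\rangle^{20}\langle k_3\rangle^{20}(z_1^p+z_2^p+z_3^p).$$
Hölder's inequality and (16) with $s=40/11$ give
$$\|z^p\langle k\rangle^{20}f\|_{L^{10/3}_k}\lesssim\varepsilon,\qquad\|\langle k\rangle^{20}f\|_{L^{10/3}_k}\lesssim\varepsilon\langle t\rangle^{-11/20}.$$
Therefore $G=\langle y\rangle^p\langle k\rangle^{11}F$ satisfies, almost everywhere,
$$\partial_tG\le C\varepsilon^3\langle t\rangle^{-11/10}+C\varepsilon^2\langle t\rangle^{-3/2}G .$$
Gronwall's inequality gives $G\lesssim\varepsilon$, which is the stated bound on $f$. Then (16) with $s=1$ gives $\int\omega f\,dk\lesssim\varepsilon\langle t\rangle^{-2}$.

**The scattering rate.** Let $t\ge1$. By (7), the set $S_\lambda=\{k:|k|\le R,\ z(k)\le\lambda\}$ has diameter at most $8R^{3/2}\lambda/t$.

Take two distinct indices $i,j\in\{1,2,3\}$, labelled so that $i\in\{2,3\}$. On $\{M\le R\}$, the density in (10) is at most $4R^{3/2}/|k_i-k_0|$. By Lemma 4,
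$$\nu\{M\le R,\ z_i\le\lambda,\ z_j\le\lambda'\}\lesssim R^{3/2}\,\frac{R^{3/2}\lambda'}t\int_{S_\lambda}\frac{dk}{|k-k_0|}\lesssim\frac{R^{9/2}\lambda\lambda'}{t^2}.$$
Since $p>1$, summing over dyadic $\lambda,\lambda'\ge1$ gives
$$\int_{M\le R}z_i^{-p}z_j^{-p}\,d\nu\lesssim R^{9/2}t^{-2}.$$

By (4), (6) and the pointwise bound on $f$, each monomial of $Q[f]$, multiplied by $z_0^pW$, is at most
$$C\varepsilon^3\langle M\rangle^{-5}\sum_{1\le i<j\le3}z_i^{-p}z_j^{-p}.$$
Summing over dyadic $R\ge1$ yields $z^p|Q[f]|\lesssim\varepsilon^3t^{-2}$. Integrating along characteristics from $t$ to $\infty$ completes the proof. ∎

## Appendix. The water-wave kernel satisfies (H)

The bound is due to Pan and Wu [11, Prop. 2.1], who state it using the two smallest wave numbers. We include a short proof.

We use Webb's form of the coefficient [15], as corrected in [7] (see [14]), with gravitational constant $1$. Put $P^\pm_{ij}=|k_i||k_j|\pm k_i\cdot k_j$. Then
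$$W=\frac{\pi D^2}{4\,\omega_0\omega_1\omega_2\omega_3},\qquad D=E_1+\dots+E_6,$$
where
$$E_1=\frac{2(\omega_0+\omega_1)^2P^-_{01}P^-_{23}}{|k_0+k_1|-(\omega_0+\omega_1)^2},\quad E_2=\frac{2(\omega_0-\omega_2)^2P^+_{02}P^+_{13}}{|k_0-k_2|-(\omega_0-\omega_2)^2},\quad E_3=\frac{2(\omega_0-\omega_3)^2P^+_{03}P^+_{12}}{|k_0-k_3|-(\omega_0-\omega_3)^2},$$
$$E_4=\tfrac12\big[(k_0\cdot k_1)(k_2\cdot k_3)+(k_0\cdot k_2)(k_1\cdot k_3)+(k_0\cdot k_3)(k_1\cdot k_2)\big]+\tfrac52|k_0||k_1||k_2||k_3|,$$
$$\begin{aligned}E_5=\tfrac14\big[&-(k_0\cdot k_1+k_2\cdot k_3)(\omega_0+\omega_1)^4+(k_0\cdot k_2+k_1\cdot k_3)(\omega_0-\omega_2)^4\\&+(k_0\cdot k_3+k_1\cdot k_2)(\omega_0-\omega_3)^4\big],\end{aligned}$$
$$E_6=(\omega_0+\omega_1)^2(\omega_0-\omega_2)^2(\omega_0-\omega_3)^2\big(|k_0|+|k_1|+|k_2|+|k_3|\big).$$
On the null set where a denominator vanishes, set the corresponding fraction to $0$. Other normalizations of $f$ multiply $W$ by a constant. The symmetries in (H) follow directly from $\Sigma=0$ and $\Omega=0$.

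**Reduction.** By symmetry, assume $|k_1|=m$ and $|k_2|\le|k_3|$. Then $\Omega=0$ forces $|k_0|=M$. By homogeneity, assume $M=1$, and put $\epsilon=\omega_1$. The triangle inequality gives
$$(\omega_2+\omega_3-\omega_1)^2=|k_0|\le\omega_1^2+\omega_2^2+\omega_3^2,$$
so $\omega_2\omega_3\le\omega_1(\omega_2+\omega_3)$. Hence $\epsilon\le\omega_2\le2\epsilon$. Also $\omega_3\ge\frac12$, by (4). It therefore suffices to prove $D=O(\epsilon^5)$.

The denominators satisfy
$$(\omega_0+\omega_1)^2-|k_0+k_1|\ge2\omega_0\omega_1,\qquad|k_0-k_j|-(\omega_0-\omega_j)^2\ge2\omega_j(\omega_0-\omega_j)\quad(j=2,3).\tag{30}$$
So $D$ is bounded when $\epsilon$ is bounded below. We may assume that $\epsilon$ is small.

**Expansion.** Put
$$\Lambda=|k_1||k_2|\simeq\epsilon^4,\qquad c_j=\frac{k_0\cdot k_j}{|k_j|},\qquad c_{12}=\frac{k_1\cdot k_2}\Lambda,\qquad d=\frac{\omega_2-\omega_1}{\epsilon^2}=\frac{1-\omega_3}{\epsilon^2}.$$
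Since $k_3=k_0+k_1-k_2=k_0+O(\epsilon^2)$, we have $d=O(1)$. Expanding both sides of $|k_0+k_1-k_2|=(1-d\epsilon^2)^2$ gives
$$d=\tfrac12(c_2-c_1)+O(\epsilon).$$
Also $\omega_2^{-1}=\epsilon^{-1}-d+O(\epsilon)$.

Up to errors $O(\epsilon^4)$, the denominators of $E_1$ and $E_2$ are $-2\omega_1-\omega_1^2(1-c_1)$ and $2\omega_2-\omega_2^2(1+c_2)$. Substituting for $k_3$ in $E_5$ gives
$$E_5=-(\omega_1^2c_1+\omega_2^2c_2)(\omega_1+\omega_2)+\tfrac14|k_1-k_2|^2+O(\epsilon^5).$$
We bound $E_3$ using (30). With $\equiv$ denoting equality up to $O(\epsilon)$, we find
$$\begin{aligned}
E_1/\Lambda&\equiv-(1-c_1)(1-c_2)\big(\epsilon^{-1}+\tfrac12(c_1+3)\big),\\
E_2/\Lambda&\equiv(1+c_1)(1+c_2)\big(\epsilon^{-1}-d+\tfrac12(c_2-3)\big),\\
E_3/\Lambda&\equiv0,\\
E_4/\Lambda&\equiv c_1c_2+\tfrac12c_{12}+\tfrac52,\\
E_5/\Lambda&\equiv-2(c_1+c_2)\epsilon^{-1}+d(3c_1-c_2)+\tfrac12(1-c_{12}),\\
E_6/\Lambda&\equiv2d^2 .
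\end{aligned}$$
Inserting $d\equiv\frac12(c_2-c_1)$ gives
$$\frac{E_1+E_2}\Lambda\equiv\frac{2(c_1+c_2)}\epsilon+c_1^2-2c_1c_2-3\equiv-\frac{E_4+E_5+E_6}\Lambda .$$
Thus $D=O(\epsilon\Lambda)=O(\epsilon^5)$. ∎

## References

1. I. Ampatzoglou, *Global well-posedness and stability of the inhomogeneous kinetic wave equation near vacuum*, Kinet. Relat. Models (2024).
2. I. Ampatzoglou, T. Léger, *Global existence of strong solutions to the inhomogeneous kinetic wave equation*, arXiv:2408.05818.
3. I. Ampatzoglou, J. K. Miller, N. Pavlović, M. Tasković, *Inhomogeneous wave kinetic equation and its hierarchy in polynomially weighted $L^\infty$ spaces*, arXiv preprint, May 2024.
4. E. Carlen, S. Kusuoka, D. Stroock, *Upper bounds for symmetric Markov transition functions*, Ann. Inst. H. Poincaré Probab. Statist. 23 (1987).
5. S. Chaturvedi, *Stability of vacuum for the Landau equation with hard potentials*, Probab. Math. Phys. 3 (2022).
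6. Y. Deng, A. D. Ionescu, F. Pusateri, *Local well-posedness of wave kinetic equations associated with water waves*, arXiv:2610.28549.
7. J. C. Dungey, W. H. Hui, *Nonlinear energy transfer in a narrow gravity-wave spectrum*, Proc. R. Soc. Lond. A 368 (1979).
8. V. V. Geogjaev, V. E. Zakharov, *Numerical and analytical calculations of the parameters of power-law spectra for deep water gravity waves*, JETP Lett. 106 (2017).
9. K. Hasselmann, *On the non-linear energy transfer in a gravity-wave spectrum. I*, J. Fluid Mech. 12 (1962), 481–500.
10. J. Luk, *Stability of vacuum for the Landau equation with moderately soft potentials*, Ann. PDE 5 (2019).
11. Y. Pan, X. Wu, *Local-in-time existence of $L^1$ solutions to the gravity water wave kinetic equation*, arXiv:2603.10882.
12. G. Toscani, *On the nonlinear Boltzmann equation in unbounded domains*, Arch. Rational Mech. Anal. 95 (1986), 37–49.
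13. L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
14. G. Ph. van Vledder, *The WRT method for the computation of non-linear four-wave interactions in discrete spectral wave models*, Coastal Eng. 53 (2006).
15. D. J. Webb, *Non-linear transfers between sea waves*, Deep-Sea Res. 25 (1978), 279–298.
16. X. Zhu, *Sharp decay thresholds in weighted $L^\infty$ for wave kinetic equations with power-law dispersion*, arXiv:2607.14892.
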